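\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Heilbronn phenomenon for cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that zeros of standard $L$-functions near $\Re(s)=1$ force lower bounds at $s=1$ for $L$-functions that are not known to be automorphic. Over any number field, either all cusp forms on $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$ share a zero-free half-plane $\Re(s)>1-\delta$, or Siegel's lower bound holds on $\mathrm{GL}(n)\times\mathrm{GL}(2)$ uniformly in both factors. Likewise, either all elliptic cusp forms of level one share such a half-plane, or the Hoffstein--Lockhart bound holds for Siegel cusp forms of degree two and level one. We do not decide which alternative holds.
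\end{abstract}

\maketitle

\section{Introduction and the main results}

In 1934, Heilbronn \cite{Heilbronn} showed that one Dirichlet $L$-function with a zero off the critical line would force the class numbers of imaginary quadratic fields to tend to infinity. A year later, Siegel \cite{Siegel} made this quantitative. If real zeros of Dirichlet $L$-functions come arbitrarily close to $1$, then his argument gives
\begin{equation}\label{eq:siegel}
L(1,\chi)\gg_\epsilon q^{-\epsilon}
\end{equation}
for all real nonprincipal characters $\chi\bmod q$. If they do not, then \eqref{eq:siegel} holds for simpler reasons. Recently, OpenAI \cite{OpenAI} proved that Dirichlet $L$-functions have no zeros with $\Re(s)>7/8$, and Liu \cite{Liu} treated Hecke $L$-functions over number fields. To our knowledge, no zero-free half-plane is known for general cusp forms on $\GL(2)$. Criteria for one appear in \cite[Appendix~C]{ILS} and \cite{Criteria}.

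Fix a number field $F$. We write $\fF_n$ for the set of unitary cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$, and $C(\pi)\geq3$ for the analytic conductor of $\pi\in\fF_n$. The set $\fF_n$ is stable under twisting by $|\cdot|^{it}$, so statements at real points $s=\sigma$ include the $t$-aspect.

The analogue of \eqref{eq:siegel} for Rankin--Selberg $L$-functions is
\begin{equation}\label{eq:RS}
|L(1,\pi\times\pi')|\gg_{n,n',F,\epsilon}(C(\pi)C(\pi'))^{-\epsilon},\qquad(\pi,\pi')\in\fF_n\times\fF_{n'}.
\end{equation}
Brumley \cite{Brumley} obtained \eqref{eq:RS} with a fixed exponent in place of $\epsilon$; see also Zhang \cite{Zhang}. Harcos and Thorner \cite{HT} reached the exponent $\epsilon$ for the $\GL(1)$-twists of a fixed pair. Thorner \cite{Thorner} has now done so when $\pi'$ is fixed and $\pi$ is arbitrary. With the functorial products of \cite{Ramakrishnan,KS}, his theorem covers $\GL(2)\times\GL(2)$ and $\GL(3)\times\GL(2)$. Exceptional zeros are excluded for some further families in \cite{TZ}. For $n'=2$ and general $n\geq4$, we know of no proof of \eqref{eq:RS}.

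Our first result ties the two problems together.

\begin{theorem}\label{thm:RS}
For every number field $F$, at least one of the following is true.
\begin{enumerate}
\item[(a)] There exists $\delta>0$ such that $L(s,\tau)\neq0$ for $\Re(s)>1-\delta$ and all $\tau\in\fF_2\cup\fF_3$.
\item[(b)] For all $n\geq3$ and $\epsilon>0$, there exists $c=c(n,F,\epsilon)>0$ such that every pair $(\pi,\pi')\in\fF_n\times\fF_2$ satisfies
\[
|L(\sigma,\pi\times\pi')|\geq c\,(C(\pi)C(\pi'))^{-\epsilon},\qquad\sigma\geq1-c\,(C(\pi)C(\pi'))^{-\epsilon}.
\]
\end{enumerate}
\end{theorem}

A second analogue of \eqref{eq:siegel} concerns adjoint $L$-functions, whose values at $1$ govern Petersson norms. Hoffstein and Lockhart \cite{HL} established it on $\GL(2)$. Let $\mathcal{S}_k$ be the set of cuspidal Hecke eigenforms of weight $k$ for $\mathrm{Sp}_4(\Z)$ that are not Saito--Kurokawa lifts. For $f\in\mathcal{S}_k$, the adjoint $L$-function $L(s,f,\Ad)$ has degree $10$. The best lower bound for $L(1,f,\Ad)$ that we know is a fixed negative power of $k$, which follows from \cite{Brumley}.

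\begin{theorem}\label{thm:Ad}
At least one of the following is true.
\begin{enumerate}
\item[(a)] There exists $\delta>0$ such that $L(s,\tau)\neq0$ for $\Re(s)>1-\delta$ whenever $\tau$ is generated by a holomorphic or Maass cuspidal Hecke eigenform for $\mathrm{SL}_2(\Z)$.
\item[(b)] For all $\epsilon>0$, we have $|L(1,f,\Ad)|\gg_\epsilon k^{-\epsilon}$ for all $k$ and all $f\in\mathcal{S}_k$.
\end{enumerate}
\end{theorem}

\begin{remark}
These theorems fall short of settling any one of the four statements, all of which follow from the generalized Riemann hypothesis. They supply Heilbronn's half of the classical argument. The other half is missing because the $L$-functions in (b) are not among those in (a).
\end{remark}

\begin{remark}
The constants in (b) are effectively computable from $\epsilon$ and a single zero of some $L(s,\tau)$ that lies close enough to $\Re(s)=1$. In \cite{HT,Thorner}, the auxiliary zero belongs to the family being bounded, and the argument needs one factor of that family to be fixed up to twist. Here the zero belongs to an unrelated $L$-function, and no factor is fixed.
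\end{remark}

Section~\ref{sec:app} states two applications, and Section~\ref{sec:prop} collects what we need about $L$-functions. Section~\ref{sec:strategy} presents the key proposition, which is proved in Section~\ref{sec:key}. The theorems are deduced in Sections~\ref{sec:RS}--\ref{sec:appproof}.

\section{Two applications}\label{sec:app}

\subsection{Exceptional zeros and the classical region}
There exists $c_1=c_1(F)>0$ such that
\begin{equation}\label{eq:classical}
L(\sigma,\tau)\neq0,\qquad\sigma\geq1-c_1/\log C(\tau),\quad\tau\in\fF_2\cup\fF_3.
\end{equation}
The absence of exceptional zeros here is due to Hoffstein--Ramakrishnan \cite{HR} and Banks \cite{Banks}; see \cite[(1.1)]{Thorner} for this formulation. Exceptional zeros on $\GL(n)\times\GL(2)$ would improve the constant without limit along a sequence of conductors.

\begin{theorem}\label{thm:classical}
For every $n\geq3$, at least one of the following is true.
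\begin{enumerate}
\item[(a)] For every $B>0$, there are arbitrarily large $Q$ such that $L(\sigma,\tau)\neq0$ for $\sigma\geq1-B/\log Q$ and all $\tau\in\fF_2\cup\fF_3$ with $C(\tau)\leq Q$.
\item[(b)] There exists $c>0$ such that $L(\sigma,\pi\times\pi')\neq0$ for $\sigma\geq1-c/\log(C(\pi)C(\pi'))$ and all $(\pi,\pi')\in\fF_n\times\fF_2$.
\end{enumerate}
\end{theorem}

\subsection{The fifth symmetric power}
Since both factors may vary in Theorem~\ref{thm:RS}, they may be built from the same representation.

\begin{theorem}\label{thm:sym}
Either statement \textup{(a)} of Theorem~\ref{thm:RS} is true, or
\[
|L(1,\pi,\Sym^5\otimes\chi)|\gg_{F,\epsilon}(C(\pi)C(\chi))^{-\epsilon}
\]
for all $\epsilon>0$, all $\chi\in\fF_1$, and all $\pi\in\fF_2$ whose third and fourth symmetric powers are cuspidal.
\end{theorem}

\section{Background on $L$-functions}\label{sec:prop}

All $L$-functions are taken without their archimedean factors. Zeros and poles are counted with multiplicity, and $\ka$ runs over the nonzero ideals of the ring of integers of $F$.

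\subsection{Admissible functions}
Let $\kappa\geq1$ and $Q\geq3$. We call a meromorphic function $L$ \emph{$(\kappa,Q)$-admissible} if it has the following three properties.
\begin{enumerate}
\item[(A1)] It has finitely many poles, all on $\Re(s)=1$, and its product with some nonzero polynomial is entire of order at most $1$.
\item[(A2)] For $\Re(s)>1$ we have $-L'(s)/L(s)=\sum_\ka\Lambda_L(\ka)\N\ka^{-s}$, where
\[
\sum_\ka|\Lambda_L(\ka)|\N\ka^{-1-\eta}\leq\kappa(\eta^{-1}+\log Q),\qquad0<\eta\leq1.
\]
\item[(A3)] With $\rho$ running over all zeros and poles of $L$, including trivial zeros,
\[
\sum_\rho\frac{\eta^2}{|1+\eta-\rho|^2}\leq\kappa(1+\eta\log Q),\qquad0<\eta\leq1.
\]
\end{enumerate}
A product of admissible functions is admissible, and the values of $\kappa$ add. By (A2), no zero has real part exceeding $1$.

Given $\eta\in(0,1]$, put $w_\rho=(1+\eta-\rho)/\eta$. Then $\Re(w_\rho)\geq1$, with equality at poles. Differentiating the logarithm of the Hadamard product $m\geq2$ times gives
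\begin{equation}\label{eq:power}
S_m(L,\eta):=\frac{\eta^m}{(m-1)!}\sum_\ka\frac{\Lambda_L(\ka)(\log\N\ka)^{m-1}}{\N\ka^{1+\eta}}
=\sum_{\text{poles }\rho}w_\rho^{-m}-\sum_{\text{zeros }\rho}w_\rho^{-m}.
\end{equation}

The next lemma is the usual way to verify (A3). Write $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$.

\begin{lemma}\label{lem:count}
Let $L$ be meromorphic, with no zeros in $\Re(s)>1$ and with poles $\omega_1,\dots,\omega_r$, all on $\Re(s)=1$. Let $q\geq1$ and $\Re(\mu_j)\geq-1$, and suppose that
\[
\xi(s)=q^{s/2}L(s)\prod_{i=1}^r(s-\omega_i)(s-\omega_i+1)\prod_{j=1}^d\Gamma_\R(s+\mu_j)
\]
is entire of order $1$ and satisfies $\xi(s)=W\,\overline{\xi(1-\bar s)}$ with $|W|=1$. Put $C=q\prod_j(|\mu_j|+3)$. Then for $0<\eta\leq1$, with $\rho$ running over the zeros and poles of $L$,
\[
\sum_\rho\frac{\eta}{|1+\eta-\rho|^2}\leq\Re\frac{L'}{L}(1+\eta)+O_{d,r}(\eta^{-1}+\log C).
\]
\end{lemma}

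\begin{proof}
Let $s=1+\eta$. The Hadamard product and the functional equation give $\Re(\xi'/\xi)(s)=\sum\Re(s-\rho)^{-1}$, summed over the zeros of $\xi$ (see \cite[Section~5.3]{IK}). Each term is at least $\eta|s-\rho|^{-2}$. For $\Re(z)>0$ we have $\Re(\Gamma_\R'/\Gamma_\R)(z)\leq\frac12\log(|z|+3)+O(1)$. Hence the claimed bound holds for the zeros of $\xi$. The other zeros of $L$ lie among the points $-\mu_j-2\ell$ with $\ell\geq0$, and they contribute at most $d\sum_{\ell\geq0}\eta(\eta+2\ell)^{-2}\ll d/\eta$. The poles contribute at most $r/\eta$.
\end{proof}

\subsection{Rankin--Selberg $L$-functions}
By an isobaric representation we mean an isobaric sum $\Pi$ of unitary cuspidal representations, and $C(\Pi)$ is the product of their analytic conductors. Each cuspidal factor of $L(s,\Pi\times\Phi)$ satisfies the hypotheses of Lemma~\ref{lem:count}, with $\log C\ll\log(C(\Pi)C(\Phi))$; see \cite[Section~3]{HT} for a summary with references.

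By \cite[Lemma~a]{HR}, we have $\Lambda_{\Pi\times\tilde\Pi}(\ka)\geq0$ for every isobaric $\Pi$. Apply this to the sum of $a$ copies of $\Pi$ and $b$ copies of $\tilde\Phi\otimes|\cdot|^{-it}$. We obtain
\[
a^2\Lambda_{\Pi\times\tilde\Pi}(\ka)+2ab\Re\big(\Lambda_{\Pi\times\Phi}(\ka)\N\ka^{-it}\big)+b^2\Lambda_{\Phi\times\tilde\Phi}(\ka)\geq0.
\]
Varying $t\in\R$ and the positive integers $a,b$ shows that
\begin{equation}\label{eq:CS}
|\Lambda_{\Pi\times\Phi}(\ka)|^2\leq\Lambda_{\Pi\times\tilde\Pi}(\ka)\Lambda_{\Phi\times\tilde\Phi}(\ka).
\end{equation}
For cuspidal representations, this is Brumley's inequality \cite[Proposition~A.1]{ST}.

\begin{lemma}\label{lem:RSadm}
If $\Pi$ and $\Phi$ are isobaric and $Q\geq C(\Pi)C(\Phi)$, then $L(s,\Pi\times\Phi)$ is $(\kappa,Q)$-admissible, where $\kappa$ depends only on $F$ and the two ranks.
\end{lemma}

\begin{proof}
We may assume that $\Pi$ and $\Phi$ are cuspidal, and then (A1) is standard. The left side in Lemma~\ref{lem:count} is nonnegative, so $-(L'/L)(1+\eta,\Pi\times\tilde\Pi)\ll\eta^{-1}+\log Q$, and the same holds for $\Phi$. Now \eqref{eq:CS} gives (A2), and Lemma~\ref{lem:count} gives (A3).
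\end{proof}

We also use Li's upper bounds \cite{Li}, in the form given by \cite[Lemma~3.2]{HT}. For $\pi\in\fF_n$ with $n\geq2$ and for $0<\eta\leq1$,
\begin{equation}\label{eq:Li}
L(1+\eta,\pi\times\tilde\pi)\ll_{n,F,\epsilon}\eta^{-1}C(\pi)^\epsilon,\qquad L(1,\pi)\ll_{n,F,\epsilon}C(\pi)^\epsilon.
\end{equation}

\subsection{Functorial lifts}\label{sub:lifts}
Let $\pi'\in\fF_2$ and $\tau\in\fF_2\cup\fF_3$. The adjoint lift $\Ad(\pi')$ is isobaric by Gelbart--Jacquet \cite{GJ}. The tensor product $\pi'\boxtimes\tau$ is isobaric by Ramakrishnan \cite{Ramakrishnan} and Kim--Shahidi \cite{KS}. It has the $L$-factors and $\epsilon$-factors of $\pi'\times\tau$ at every place, so
\begin{equation}\label{eq:cond}
\log C(\pi'\boxtimes\tau)\ll_F\log(C(\pi')C(\tau)).
\end{equation}

\subsection{Siegel cusp forms}\label{sub:siegel}
Here $F=\Q$. Let $f\in\mathcal{S}_k$. By Pitale--Saha--Schmidt \cite[Chapter~5]{PSS}, its spinor and standard $L$-functions belong to self-dual representations $\pi_4\in\fF_4$ and $\pi_5\in\fF_5$ with trivial central characters. These are unramified at all primes, and at infinity they are tempered with parameters of size $O(k)$. They are tempered at all primes by Weissauer \cite{Weissauer}. It is also shown in \cite[Chapter~5]{PSS} that the completed adjoint $L$-function is entire, is bounded in vertical strips, and has the standard functional equation. The decompositions of the tensor squares give
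\begin{equation}\label{eq:factor}
\begin{aligned}
L(s,\pi_4\times\pi_4)&=\zeta(s)L(s,\pi_5)L(s,f,\Ad),\\
L(s,\pi_5\times\pi_5)&=L(s,\pi_5,\Sym^2)L(s,f,\Ad),
\end{aligned}
\end{equation}
where $L(s,f,\Ad)=L(s,\pi_5,\wedge^2)$. By Bump--Ginzburg \cite{BG}, the function $L(s,\pi_5,\Sym^2)$ has no pole in $1/2<\Re(s)<1$.

Let $\tau$ be as in Theorem~\ref{thm:Ad}(a), and write $L(s,f,\Ad\otimes\tau)$ for the Euler product of degree $20$ attached to $\wedge^2\pi_5\otimes\tau$. We need the following instance of the Langlands--Shahidi method. The holomorphy argument is that of Kim \cite{Kim99}.

\begin{lemma}\label{lem:E6}
For $t\in\R$, the function $L(s+it,f,\Ad\otimes\tau)$ is entire and $(\kappa,Q)$-admissible, where $Q=kC(\tau)(|t|+3)$ and $\kappa$ is absolute.
\end{lemma}

\begin{proof}
Write $L(s)=L(s,f,\Ad\otimes\tau)$. Temperedness gives $|\Lambda_L|\leq10|\Lambda_\tau|$. So (A2) follows from Lemma~\ref{lem:RSadm}, and $L$ is holomorphic and nonzero in $\Re(s)>1$.

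The split adjoint group of type $E_6$ has a maximal parabolic subgroup whose Levi factor has adjoint quotient $\mathrm{PGL}_2\times\mathrm{PGL}_5$. Pull $\tau\otimes\pi_5$ back to this Levi factor. The two $L$-functions in the constant term are then $L(s)$ and $L(2s,\pi_5)$ \cite{Shahidi88}. On vectors that are spherical at every prime, the global intertwining operator is the archimedean one multiplied by
\begin{equation}\label{eq:ratio}
\frac{L(s)L(2s,\pi_5)}{L(1+s)L(1+2s,\pi_5)}.
\end{equation}
The diagram automorphism of $E_6$ moves this parabolic, so it is not self-conjugate. The global operator is therefore holomorphic in $\Re(s)>0$ \cite[Section~2]{Kim99}. Since $\tau$ has level one, the inducing data are tempered at infinity, and the archimedean operator is holomorphic and nonzero in $\Re(s)>0$. Thus \eqref{eq:ratio} is holomorphic there.

We have $L(2s,\pi_5)\neq0$ for $\Re(s)\geq1/2$ by \cite{JS}. Hence $L(s)$ is holomorphic in $\Re(s)\geq1/2$, and so is its archimedean factor. The functional equation \cite{Shahidi90} shows that the completed function is entire. It has finite order by \cite{GL}, and hence order $1$ by the Phragm\'en--Lindel\"of principle. After the shift by $it$, its archimedean parameters have size $O(Q)$. Lemma~\ref{lem:count} now gives (A3).
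\end{proof}

\section{The strategy}\label{sec:strategy}

Both main theorems come from one statement about three functions.

\begin{proposition}\label{prop:key}
Let $D$, $E$, and $H$ be $(\kappa,Q)$-admissible, and let $\beta<1$ and $0<\eta\leq1/101$. Assume the following.
\begin{enumerate}
\item[(i)] For all $\ka$, we have $\Lambda_D(\ka)\geq0$, $\Lambda_H(\ka)\geq0$, and $|\Lambda_E(\ka)|^2\leq\Lambda_D(\ka)\Lambda_H(\ka)$.
\item[(ii)] The only pole of $D$ is at $s=1$, of order $r\geq1$, and $D$ vanishes at $\beta$ to order at least $r$.
\item[(iii)] We have $E(1-\eta)=0$.
\end{enumerate}
Then
\[
1-\beta\gg_\kappa\min(\eta,1/\log Q)\,Q^{-40000\kappa\eta}.
\]
\end{proposition}

If $\beta$ is very close to $1$, then it almost cancels the pole of $D$, and $\Lambda_D$ is small on average. By (i), the same is true of $\Lambda_E$, which leaves no room for a zero of $E$ near $1$.

This scheme, with the Cauchy--Schwarz inequality placed between two power sum estimates, is due to Thorner \cite{Thorner}. He built on Harcos--Thorner \cite{HT}, who brought Siegel's auxiliary zero into Rankin--Selberg theory. Proposition~\ref{prop:key} is an axiomatic form of his argument. It allows $E$ to have poles, and it does not ask that $E$ be a Rankin--Selberg $L$-function.

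What is new is the choice of $E$, which must be divisible by the fixed function $L(s,\tau)$ while everything else varies. For Theorem~\ref{thm:RS}, we pair Brumley's sum $\pi\boxplus\tilde\pi'$ from \cite{Brumley} with the moving representation $\pi'\boxtimes\tau$. The factor $L(s,\tau)$ then arises from the trivial summand of $\tilde\pi'\otimes\pi'$. For Theorem~\ref{thm:Ad}, we use that a zero of $L(s,f,\Ad)$ is a zero of both functions in \eqref{eq:factor}. This makes the spinor and standard traces small together, so the adjoint trace is close to $-1$. We can then take $E(s)=L(s,\tau)L(s,f,\Ad\otimes\tau)$.

\section{Proof of the key proposition}\label{sec:key}

The first power sum estimate is due to Lagarias, Montgomery, and Odlyzko.

\begin{lemma}[{\cite[Theorem~4.2]{LMO}}]\label{lem:LMO}
Let $z_1,z_2,\dots$ be complex numbers with $|z_i|\leq|z_1|\neq0$ and $\sum_i|z_i|<\infty$. There exists an integer $j$ with $1\leq j\leq24|z_1|^{-1}\sum_i|z_i|$ such that $\Re\sum_iz_i^j\geq|z_1|^j/8$.
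\end{lemma}

The second is a variant of Tur\'an's second main theorem that tolerates negative terms. Its proof adapts the contour argument of S\'os and Tur\'an \cite{SosTuran}.

\begin{lemma}\label{lem:Turan}
Let $(w_i)$ be complex numbers with $\Re(w_i)\geq1$ and $\sum_i|w_i|^{-2}\leq Y$, where $Y\geq1$. Let $b_i\in\{1,-1\}$, with $b_i=1$ whenever $\Re(w_i)>1$. Suppose that some $w_i$ equals $2$. For every integer $K\geq2000Y$, there exists an integer $m\in[K,2K]$ such that
\[
\Big|\sum_ib_iw_i^{-m}\Big|\geq5^{-K}.
\]
\end{lemma}

\begin{proof}
Let $w_1,\dots,w_\nu$ be the terms with $|w_i|\leq10$, so that $1\leq\nu\leq100Y\leq K/20$. Put
\[
s_m=\sum_{i\leq\nu}b_iw_i^{-m},\qquad M=\max_{K\leq m<K+\nu}|s_m|,
\]
and define
\[
P(w)=\prod_{i\leq\nu}\Big(1-\frac{w}{w_i}\Big),\qquad G(w)=\sum_{i\leq\nu}\frac{b_iw_i^{-K}}{1-w/w_i}.
\]
The Taylor series of $G$ at $0$ is $\sum_{\ell\geq0}s_{K+\ell}w^\ell$, and $PG$ is a polynomial of degree less than $\nu$. The absolute values of the coefficients of $P$ sum to at most $2^\nu$. So each coefficient of $PG$ has modulus at most $2^\nu M$, and $|P(w)G(w)|\leq6^\nu M$ for $|w|\leq3$.

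By Chebyshev's theorem, a real monic polynomial of degree $\nu$ has maximum modulus at least $2\cdot4^{-\nu}$ on $[0,1]$. We can thus choose $R\in(0,1)$ with $\prod_{i\leq\nu}\big|R-|w_i-2|\big|\geq4^{-\nu}$. Then $|P(w)|\geq40^{-\nu}$ on the circle $|w-2|=R$.

The $i$-th term of $w^{K-1}G(w)$ has residue $-b_i$ at $w_i$. At least one $w_i$ lies inside the circle, and each one that does has $b_i=1$. Therefore
\[
1\leq\Big|\frac1{2\pi i}\int_{|w-2|=R}w^{K-1}G(w)\,dw\Big|\leq3^K240^\nu M\leq4^KM,
\]
where we used $240<(4/3)^{20}$. For $m\geq K$, the terms with $|w_i|>10$ contribute at most $10^{2-K}Y\leq4^{-K}/2$ in absolute value. Since $4^{-K}/2\geq5^{-K}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Letting the parameter in (A3) tend to $0$ shows that $r\leq\kappa$. Let $\mathcal{Z}$ be the multiset of zeros of $D$ with $r$ copies of $\beta$ removed. We consider two cases.

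First, suppose that $|1-\rho|\leq101\eta$ for some $\rho\in\mathcal{Z}$. For $j\geq1$, the inequality $S_{2j}(D,1)\geq0$ and \eqref{eq:power} give
\[
\Re\sum_{\rho\in\mathcal{Z}}(2-\rho)^{-2j}\leq r\big(1-(2-\beta)^{-2j}\big)\leq2\kappa j(1-\beta).
\]
The largest of the numbers $|2-\rho|^{-2}$ with $\rho\in\mathcal{Z}$ is at least $(1+101\eta)^{-2}\geq1/4$. Their sum is at most $2\kappa\log Q$ by (A3). Lemma~\ref{lem:LMO} yields $j\leq192\kappa\log Q$ with
\[
\tfrac18e^{-202\eta j}\leq2\kappa j(1-\beta).
\]
As $202\cdot192<40000$, we get $1-\beta\gg_\kappa Q^{-40000\kappa\eta}/\log Q$.

Second, suppose that there is no such zero. Then $|w_\rho|\geq100$ for all $\rho\in\mathcal{Z}$. Put $Y=\kappa(1+\eta\log Q)$ and $K=\lceil2000Y\rceil$. Apply Lemma~\ref{lem:Turan} to the numbers $w_\rho$ attached to $E$, with sign $1$ at zeros and $-1$ at poles. The zero $1-\eta$ has $w_\rho=2$. Hence $|S_m(E,\eta)|\geq5^{-K}$ for some $m\in[K,2K]$.

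For this $m$, \eqref{eq:power} and (A3) give $S_m(H,\eta)\leq Y$. Since $w_\beta=1+(1-\beta)/\eta$ and $r\leq Y$, they also give
\[
S_m(D,\eta)\leq r(1-w_\beta^{-m})+100^{2-m}Y\leq2KY\frac{1-\beta}{\eta}+100^{2-K}Y.
\]
By (i) and the Cauchy--Schwarz inequality,
\[
25^{-K}\leq|S_m(E,\eta)|^2\leq S_m(D,\eta)S_m(H,\eta)\leq2KY^2\frac{1-\beta}{\eta}+100^{2-K}Y^2.
\]
Because $K\geq2000Y\geq2000$, the last term is at most $25^{-K}/2$, and $4KY^2\leq(26/25)^K$. Thus $1-\beta\geq\eta\,26^{-K}$. Finally $K\leq2001Y$, so $26^{-K}\gg_\kappa Q^{-7000\kappa\eta}$.
\end{proof}

The following standard lemma converts the absence of zeros into a lower bound.

\begin{lemma}\label{lem:lower}
Let $L$ be entire and $(\kappa,Q)$-admissible, and let $0<\delta\leq h=1/\log Q$. If $L$ has no zero in $|s-1|<\delta$, then
\[
|L(\sigma)|\gg_\kappa(\delta/h)^{32\kappa}|L(1+h)|,\qquad1-\delta/2\leq\sigma\leq1+h.
\]
\end{lemma}

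\begin{proof}
Put $u=1+h-\sigma\in[0,2h]$ and $z_\rho=u/(1+h-\rho)$. The Hadamard product centered at $1+h$ reads
\[
\frac{L(\sigma)}{L(1+h)}=\exp\Big(-u\frac{L'}{L}(1+h)\Big)\prod_\rho(1-z_\rho)e^{z_\rho}.
\]
The first factor has modulus at least $e^{-4\kappa}$ by (A2). We have $|z_\rho|\leq2$, and $\sum_\rho|z_\rho|^2\leq8\kappa$ by (A3). So the factors with $|z_\rho|\leq1/2$ have a product of modulus at least $e^{-8\kappa}$.

At most $32\kappa$ factors remain. For each of them, $|1+h-\rho|\leq4h$ and $|\sigma-\rho|\geq\delta/2$. Hence $|(1-z_\rho)e^{z_\rho}|\geq\delta/(8e^2h)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:RS}}\label{sec:RS}

\subsection{Repulsion of zeros}

\begin{proposition}\label{prop:repel}
Let $n\geq3$. There exists $A=A(n,F)>0$ with the following property. Let $\pi\in\fF_n$, $\pi'\in\fF_2$, $\tau\in\fF_2\cup\fF_3$, and $Q\geq C(\pi)C(\pi')C(\tau)$. If
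\[
L(\beta,\pi\times\pi')=L(1-\eta,\tau)=0,\qquad\beta<1,\quad0<\eta\leq1/101,
\]
then $1-\beta\gg_{n,F}\min(\eta,1/\log Q)\,Q^{-A\eta}$.
\end{proposition}

\begin{proof}
Let $\Pi=\pi\boxplus\tilde\pi'$ and $\Phi=\pi'\boxtimes\tau$, and take
\[
D(s)=L(s,\Pi\times\tilde\Pi),\qquad E(s)=L(s,\Pi\times\Phi),\qquad H(s)=L(s,\Phi\times\tilde\Phi).
\]
By Lemma~\ref{lem:RSadm} and \eqref{eq:cond}, these are $(\kappa,Q)$-admissible with $\kappa=\kappa(n,F)$. Hypothesis (i) of Proposition~\ref{prop:key} is \eqref{eq:CS}. Next,
\[
D(s)=L(s,\pi\times\tilde\pi)L(s,\pi'\times\tilde\pi')L(s,\pi\times\pi')L(s,\tilde\pi\times\tilde\pi').
\]
The last two factors are entire because $n\neq2$, and they are complex conjugates on the real axis. So (ii) holds with $r=2$.

For (iii), let a superscript $S$ denote the omission of the primes at which $\pi'$ or $\tau$ ramifies. Comparing Satake parameters gives
\[
L^S(s,\tilde\pi'\times\Phi)=L^S(s,\tau)\,L^S(s,\Ad(\pi')\times\tau).
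\]
The last factor is holomorphic off $\Re(s)=1$, so the left side vanishes at $1-\eta$. By the bounds toward the Ramanujan conjecture (see \cite[Section~3.3]{HT}), the omitted factors of $L(s,\tilde\pi'\times\Phi)$ are holomorphic in $\Re(s)>4/5$. Hence $L(1-\eta,\tilde\pi'\times\Phi)=0$. The other factor $L(s,\pi\times\Phi)$ of $E$ is holomorphic at $1-\eta$, so $E(1-\eta)=0$. Proposition~\ref{prop:key} now applies.
\end{proof}

\subsection{The lower bound}
Suppose that (a) is false, and fix $n\geq3$ and $\epsilon'>0$. Then some $L(s,\tau)$ with $\tau\in\fF_2\cup\fF_3$ has a zero of real part $1-\eta$, where $\eta\leq\min(1/101,\epsilon'/A)$. We have $\eta>0$ by \cite{JS}. After twisting $\tau$ by some $|\cdot|^{it}$, we may assume that the zero is real. We fix $\tau$ and $\eta$, and we let implied constants depend on them and on $n$, $F$, and $\epsilon'$.

Let $(\pi,\pi')\in\fF_n\times\fF_2$, and put $Q=C(\pi)C(\pi')$ and $h=1/\log Q$. If $\beta+i\gamma$ is a zero of $L(s,\pi\times\pi')$ with $|\gamma|\leq1$, then $\beta<1$ by \cite{Shahidi81}. Proposition~\ref{prop:repel}, applied to $\pi\otimes|\cdot|^{i\gamma}$, gives $1-\beta\gg hQ^{-\epsilon'}$. So $L(s,\pi\times\pi')$ has no zero in $|s-1|<\delta$, where $\delta=c_2hQ^{-\epsilon'}$ and $0<c_2\leq1$ is independent of the pair.

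For $\sigma\geq1+h$, the inequalities \eqref{eq:CS} and \eqref{eq:Li} give
\[
|L(\sigma,\pi\times\pi')|^{-1}\leq\big(L(1+h,\pi\times\tilde\pi)L(1+h,\pi'\times\tilde\pi')\big)^{1/2}\ll Q^{\epsilon'}.
\]
Together with Lemmas~\ref{lem:RSadm} and~\ref{lem:lower}, this shows that
\[
|L(\sigma,\pi\times\pi')|\gg Q^{-(32\kappa+1)\epsilon'},\qquad\sigma\geq1-\delta/2.
\]
Here $\kappa$ depends only on $n$ and $F$. Taking $\epsilon'=\epsilon/(32\kappa+1)$ proves (b).

\section{Proof of Theorem~\ref{thm:Ad}}\label{sec:Ad}

Let $f\in\mathcal{S}_k$, and keep the notation of Section~\ref{sub:siegel}. Suppose that $L(1-\eta+it,\tau)=0$ for some $\tau$ of level one, where $0<\eta\leq1/101$. Take
\begin{align*}
D(s)&=L(s,\pi_4\times\pi_4)L(s,\pi_5\times\pi_5),\\
E(s)&=L(s+it,\tau)L(s+it,f,\Ad\otimes\tau),\\
H(s)&=L(s,\tau\times\tilde\tau)^{17}.
\end{align*}
By Lemmas~\ref{lem:RSadm} and~\ref{lem:E6}, these are $(\kappa,Q)$-admissible with $Q=kC(\tau)(|t|+3)$ and an absolute $\kappa$. Lemma~\ref{lem:E6} also shows that $E(1-\eta)=0$.

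Fix a prime power $p^j$. Let $a_4$, $a_5$, and $a_{10}$ be the traces of the $j$-th power of the Satake parameter of $f$ at $p$ in the spinor, standard, and adjoint representations. Let $b$ be the corresponding trace for $\tau$. The traces for $f$ are real, and they satisfy $|a_4|\leq4$ and $a_4^2=1+a_5+a_{10}$. Therefore
\[
|1+a_{10}|^2\leq(4|a_4|+|a_5|)^2\leq17(a_4^2+a_5^2).
\]
On the other hand,
\[
\frac{\Lambda_D(p^j)}{\log p}=a_4^2+a_5^2,\qquad\frac{|\Lambda_E(p^j)|}{\log p}=|1+a_{10}||b|,\qquad\frac{\Lambda_H(p^j)}{\log p}=17|b|^2.
\]
So hypothesis (i) of Proposition~\ref{prop:key} holds.

Let $\beta\in(1/2,1)$ be a zero of $L(s,f,\Ad)$. By \eqref{eq:factor} and the holomorphy of the symmetric square, $\beta$ is a zero of both factors of $D$. So (ii) holds with $r=2$, and
\begin{equation}\label{eq:Adzero}
1-\beta\gg\min(\eta,1/\log Q)\,Q^{-40000\kappa\eta}.
\end{equation}

Now suppose that (a) is false, and let $\epsilon'>0$. We can fix $\tau$, $t$, and $\eta$ as above with $40000\kappa\eta\leq\epsilon'$. Then \eqref{eq:Adzero} becomes $1-\beta\gg_{\epsilon'}k^{-\epsilon'}/\log k$.

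By \cite[Theorem~2.1]{HumT}, there is an absolute $c_3>0$ such that $L(s,\pi_4\times\pi_4)$ has at most one zero in $|s-1|\leq c_3/\log k$, and such a zero is real. By \eqref{eq:factor}, the same holds for $L(s,f,\Ad)$, and $L(1,f,\Ad)\neq0$. Hence $L(s,f,\Ad)$ has no zero in a disc about $1$ of radius $\delta\gg_{\epsilon'}k^{-\epsilon'}/\log k$.

Since $|a_{10}|\leq10$, Lemma~\ref{lem:count} shows that $L(s,f,\Ad)$ is $(\kappa',k)$-admissible for an absolute $\kappa'$. The same bound on $a_{10}$ gives $|L(1+h,f,\Ad)|\geq\zeta(1+h)^{-10}$ for $h>0$. By Lemma~\ref{lem:lower},
\[
|L(1,f,\Ad)|\gg_{\epsilon'}k^{-32\kappa'\epsilon'}(\log k)^{-10}.
\]
As $\epsilon'$ is arbitrary, (b) follows.

\section{Proofs of Theorems~\ref{thm:classical} and~\ref{thm:sym}}\label{sec:appproof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Suppose that (b) is false. Then there are pairs $(\pi_j,\pi_j')$ and real zeros $\beta_j$ of $L(s,\pi_j\times\pi_j')$ with $(1-\beta_j)\log Q_j\to0$, where $Q_j=C(\pi_j)C(\pi_j')$. Brumley's zero-free region \cite{Brumley} forces $Q_j\to\infty$.

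Fix $B>0$, and suppose that $L(1-\eta,\tau)=0$ with $C(\tau)\leq Q_j$ and $\eta\leq B/\log Q_j$. By \eqref{eq:classical}, we have $\eta\geq c_1/\log Q_j$. For large $j$, Proposition~\ref{prop:repel} with $Q=Q_j^2$ gives $(1-\beta_j)\log Q_j\gg_{n,F}e^{-2AB}$. This is possible for only finitely many $j$, so (a) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The lifts $\Sym^3(\pi)$ and $\Sym^4(\pi)$ are automorphic and agree with the local Langlands correspondence at every place \cite{KS,Kim03}. Their analytic conductors are therefore at most $C(\pi)^{O_F(1)}$. With $\omega$ the central character of $\pi$, we have
\[
L(s,\Sym^4(\pi)\times(\pi\otimes\chi))=L(s,\pi,\Sym^5\otimes\chi)\,L(s,\Sym^3(\pi)\otimes\omega\chi).
\]
Set $s=1$. If Theorem~\ref{thm:RS}(a) fails, then Theorem~\ref{thm:RS}(b) with $n=5$ bounds the left side from below. The last factor is bounded from above by \eqref{eq:Li}, and the result follows.
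\end{proof}

\end{document}
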